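# Tight Round Trade-offs for Posted-Price Interpolation Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** An interpolation mechanism uses a non-truthful protocol to select a truthful auction. Braverman, Mao and Weinberg proved that if the selected auction posts non-adaptive prices on $m$ items, then an $o(\log m/\log\log m)$ approximation needs $m^{1-\epsilon}$ bits per bidder. They asked whether adaptive prices allow a constant price of anarchy.

We determine the power of both kinds of prices for XOS bidders. Let the protocol have $r\le \log m/(16\log\log m)$ rounds, and put $\alpha=m^{1/r}$. The best approximation ratio is $\Theta(\log\alpha/\log\log\alpha)$ with non-adaptive prices and $\Theta(\log\log\alpha)$ with adaptive prices. The upper bounds use polynomial messages, while the lower bounds allow messages of $2^{\alpha^{1/9}}$ bits. For constantly many rounds, this raises the communication lower bound from sublinear to $2^{m^{\Omega(1)}}$. We also answer the price of anarchy question negatively, and find the exact trade-off for additive bidders.

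## 1 Introduction

A seller wants to divide $m$ items among bidders with private valuations so as to maximize welfare. Braverman, Mao and Weinberg [BMW16] proposed doing so in two phases: a protocol with no incentive guarantee selects a truthful auction, which is then run. They call this an *interpolation mechanism*. Their main example is the single-bid auction of Devanur et al. [DMSW15]. There, one number per bidder selects a posted-price auction, and the price of anarchy is $O(\log m)$ for subadditive bidders.

The main theorem of [BMW16] limits what a longer first phase can do. With non-adaptive prices, a ratio of $o(\log m/\log\log m)$ requires $m^{1-\epsilon}$ bits per bidder, even for additive bidders. The proof counts transcripts, so it stops working once a transcript can name an allocation. This leaves two questions. Do polynomially long messages help? Do adaptive prices help? The second is posed in [BMW16], which asks whether $O(\log m)$ bits and adaptive prices can give a constant price of anarchy.

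One related line of work studies protocols with no second phase. For XOS bidders, polynomial communication finds a constant-factor allocation [DNS05], and prices of $0$ and $\infty$ implement it. A superpolynomial lower bound must therefore limit the number of rounds. In $r$ rounds the best ratio is $m^{\Theta(1/r)}$, up to polylogarithmic factors [DNO14, Ass17]. That lower bound does not cover a posted-price phase, which adds one round per bidder.

Another line studies prices with no first phase. Following [AS19, AKS21], Rubinstein and Singla [RS26] obtained a truthful $O(\log\log m)$ approximation for XOS bidders by learning prices from earlier bidders.

### 1.1 Our Results

We find the optimal ratio when both resources are available. As above, $\alpha=m^{1/r}$.

**Non-Adaptive Posted-Price Mechanisms.** For XOS bidders the optimal ratio is $\Theta(\log\alpha/\log\log\alpha)$ (Theorem 1). Thus one simultaneous round of $2^{m^{1/9}}$ bits is asymptotically no better than announcing one number each. For additive bidders sending $C$ bits each, the optimal ratio is $\Theta(\log(m/C)/\log\log(m/C))$ (Theorem 2). This is the exact form of the bound in [BMW16].

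**Adaptive Posted-Price Mechanisms.** We let the seller learn each bidder's entire valuation after serving her. The optimal ratio is then $\Theta(\log\log\alpha)$ (Theorem 3). In particular it remains $\Theta(\log\log m)$ after $(\log m)^{0.99}$ rounds of polynomial communication.

**Price of Anarchy and Price of Stability.** With $m^{1-\epsilon}$ bits per bidder and adaptive prices, both quantities are $\Omega(\log\log m)$ for XOS bidders, and hence for subadditive bidders (Corollary 1). This answers the question of [BMW16] and matches [RS26].

The lower bounds hide a distribution that is hard for prices inside a larger auction. We adapt the recursion and round elimination of Assadi [Ass17], which build on [ANRW15]. The additional issue is that bidders now choose their own bundles. The hard distribution for non-adaptive prices comes from [BMW16], and we construct the one for adaptive prices in Appendix B. The upper bounds use maximum-entropy sampling to locate prices within a factor $\alpha^{O(1)}$.

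### 1.2 Discussion and Future Work

Theorems 1 and 3 concern the approximation ratio of [BMW16], in which a bidder's strategy depends only on her own valuation. They do not constrain complete-information equilibria, where simultaneous first-price auctions already have constant price of anarchy [FFGL13]. Our upper bounds are communication bounds, and we claim neither equilibrium guarantees nor computational efficiency for them. We also do not settle the corresponding trade-offs for submodular bidders or for arbitrary bundle prices.

## 2 Preliminaries

Logarithms are base 2 unless written $\ln$, and $m$ is sufficiently large. A valuation is *XOS* if it is a maximum of nonnegative additive functions. Sums and maxima of XOS valuations are XOS. Values have $\mathrm{poly}(m)$ bits, and we rescale them freely. We write $\mathrm{OPT}$ for the optimal welfare. The number of bidders is unrestricted.

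A *demand set* at prices $p\in[0,\infty]^m$ maximizes $v(T)-\sum_{j\in T}p_j$. Items that are gone have price $\infty$.

### 2.1 Interpolation Mechanisms

**Definition 1.** A *posted-price mechanism* visits each bidder once, offers her item prices, and sells her a demand set.

- It is *non-adaptive* if the order and each bidder's prices are fixed in advance.
- It is *adaptive* if the next bidder and her prices may depend on the valuations of all visited bidders. Here we also allow a bidder to receive nothing. What she receives depends only on her own and earlier valuations. This covers entry fees, and hence a price on the grand bundle.

**Definition 2.** In an *$r$-round interpolation mechanism*, all bidders broadcast simultaneously in each of $r$ rounds. A message depends on the sender's valuation, earlier messages and random coins. The transcript selects a possibly randomized posted-price mechanism, in which the bidders act truthfully. The *ratio* is $\rho$ if the expected welfare is at least $\mathrm{OPT}/\rho$ on every profile.

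From now on, $1\le r\le\log m/(16\log\log m)$ and $\alpha=m^{1/r}\ge(\log m)^{16}$. When proving a lower bound against a distribution over profiles, we may fix all coins.

### 2.2 Hard Seeds and the Price of Stability

A *seed* $\mu$ is a finitely supported distribution over XOS profiles of $n$ bidders. In $\mu^K$, the same bidders face $K$ independent copies on disjoint items, and values add across copies.

A *loose run* of a non-adaptive mechanism lets an adversary who knows the profile skip bidders, remove items between visits, and break ties.

**Definition 3.** Let $W\ge3$. A seed is *$(\rho,W)$-hard* for a class of mechanisms if:

1. the number of bidders, the number of items, and every value for a single item are at most $W$;
2. $\mathbb E[\mathrm{OPT}]\ge\rho$;
3. for every $K$, every deterministic mechanism in the class has welfare above $K$ on $\mu^K$ with probability at most $We^{-K/W}$.

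For the non-adaptive class, condition 3 must hold for the best loose run.

The first lemma is the counting argument of [BMW16].

**Lemma 1.** *Suppose a class has a $(\rho,W)$-hard seed and $m/C\ge W^4$. Then any interpolation mechanism for that class with $C\ge1$ bits per bidder in total has ratio at least $\rho/2$. The same bound holds for its price of anarchy and price of stability, at any solution concept that always exists.*

*Proof.* Take $K=\lfloor m/W\rfloor\ge CW^3$ copies and add worthless items. There are at most $2^{WC}$ transcripts. The probability that some transcript gives welfare above $K$ is at most $2^{WC}We^{-CW^2}\le W^{-2}$. Welfare never exceeds $KW^2$. So even the best transcript for each profile gives expected welfare at most $2K$, while $\mathbb E[\mathrm{OPT}]\ge\rho K$. ∎

The second lemma goes beyond counting. It is proved in Appendix A.

**Lemma 2.** *Suppose the non-adaptive or the adaptive class has a $(\rho,W)$-hard seed with $W\le\alpha^{1/30}$. Then every $r$-round interpolation mechanism for that class, with messages of at most $2^{\alpha^{1/9}}$ bits, has ratio at least $\rho/3$ on XOS bidders.*

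### 2.3 Price Guides

A *claim* of bidder $i$ is a set $F$ of pairs $(j,w)$, with distinct items $j$ and weights $w>0$, such that
$$v_i(T)\ge\sum_{(j,w)\in F,\ j\in T}w\qquad\text{for all }T.$$
A *packing* consists of one claim per bidder, on disjoint items. For XOS bidders the heaviest packing has weight $\mathrm{OPT}$. A vector $p$ *covers* the pair $(j,w)$ if $w\le p_j$.

**Definition 4.** Let $A\ge800$. A random vector $p$ is an *$A$-guide* if the heaviest packing whose pairs all satisfy $p_j/A\le w\le p_j$ has expected weight at least $\mathrm{OPT}/800$.

**Observation 1.** *Suppose that always $\sum_jp_j\le A\cdot\mathrm{OPT}/800$, and that the heaviest covered packing has expected weight at least $\mathrm{OPT}/400$. Then $p$ is an $A$-guide.*

Indeed, the pairs of a packing with $w<p_j/A$ weigh at most $\mathrm{OPT}/800$ in total. The next lemma is also proved in Appendix A.

**Lemma 3.** *For XOS bidders, $r$ rounds of $\mathrm{poly}(m)$-bit messages suffice to compute an $A$-guide with $A=\alpha^{O(1)}$.*

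## 3 Non-Adaptive Pricing Mechanisms

We begin with the class treated by the main theorem of [BMW16].

**Theorem 1.** *For XOS bidders, some $r$-round non-adaptive posted-price interpolation mechanism with $\mathrm{poly}(m)$-bit messages has ratio $O(\log\alpha/\log\log\alpha)$. Every such mechanism with messages of at most $2^{\alpha^{1/9}}$ bits has ratio $\Omega(\log\alpha/\log\log\alpha)$.*

We need a seed and a way to use a guide.

**Lemma 4.** *For $n\ge2$ there is an additive seed that is $(n/5,\,n^{2n+2})$-hard for non-adaptive mechanisms.*

*Proof.* We use the one-item distribution of [BMW16]. For each $k\in[n]$, with probability $n^{-k}$, a uniformly random *special* bidder has value $n^{k+1}$ and all others have value $n^k$. With the remaining probability all values are zero. The expected optimum is $n^2$.

Fix the order, the prices, the set of skipped bidders and one item. Let $A_k$ consist of the first unskipped bidder priced below $n^k$, if there is one, and all bidders priced in $[n^k,n^{k+1}]$. In case $k$, the special bidder can obtain the item only if she is in $A_k$, whatever the removals and ties. Each price lies in at most two of the intervals, so $\sum_k|A_k|\le3n$.

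The welfare from this item is therefore bounded by a variable in $[0,n^{n+1}]$ whose mean is at most
$$\sum_k n^{-k}\left(n^k+n^{k+1}|A_k|/n\right)\le4n.$$
These variables are independent across the $K$ copies. Apply Hoeffding's inequality and a union bound over the skipped sets. Some loose run exceeds $5nK$ with probability at most $2^n\exp(-K/n^{2n+2})$. Now divide all values by $5n$. ∎

The next mechanism uses the descending order of the single-bid auction [DMSW15], with random bids.

**Lemma 5.** *Given an $A$-guide, non-adaptive prices achieve ratio $O(\log A/\log\log A)$.*

*Proof.* Let $L=2\lceil\log(2A)\rceil$, and let $R$ be the largest power of two at most $\sqrt L$. Independently, each bidder is left out with probability $1/2$. Otherwise she gets a uniformly random multiplier $b\in\{2^{-1},\dots,2^{-L}\}$ and the prices $bp_j$. Visit the bidders in decreasing order of multiplier, breaking all ties by fixed rules.

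Fix $p$ and a packing of weight $w^*$ as in Definition 4. Let $P_j$ be the payment for item $j$, and let $P_j^{-i}$ be that payment when bidder $i$ is left out. Then $\mathbb E P_j^{-i}\le2\,\mathbb EP_j$.

Take a pair $(j,w)$ in the claim of bidder $i$. Exactly $\log R$ multipliers satisfy $w/(2R)<bp_j\le w/2$. Suppose she receives one of them and $P_j^{-i}\le w/(2R)$. Earlier bidders pay at least $bp_j$ for $j$, so $j$ is still available and offers her surplus at least $w/2$. By Markov's inequality, her expected utility is at least
$$\frac{\log R}{2L}\sum_{(j,w)}\frac w2\Pr\left[P_j^{-i}\le\frac w{2R}\right]\ \ge\ \frac{\log R}{2L}\sum_{(j,w)}\left(\frac w2-2R\,\mathbb EP_j\right).$$
Sum over the bidders and add the revenue. Since $R\log R\le L$, the expected welfare is at least $w^*\log R/(4L)$. ∎

*Proof of Theorem 1.* Lemmas 3 and 5 give the upper bound. For the lower bound, apply Lemmas 2 and 4 with the largest $n$ satisfying $n^{2n+2}\le\alpha^{1/30}$. ∎

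The same tools settle the additive case.

**Theorem 2.** *Let bidders be additive with item values in $\{0,\dots,m\}$. Let $C\ge\log m$, with $m/C$ above a suitable constant. The best ratio of a non-adaptive posted-price interpolation mechanism with $C$ bits per bidder is*
$$\Theta\left(\frac{\log(m/C)}{\log\log(m/C)}\right).$$
*One round attains it, and the lower bound allows any number of rounds.*

*Proof.* Lemmas 1 and 4 give the lower bound.

For the upper bound, bidder $i$ sends $v_i([m])$ rounded up to a power of two $\Gamma_i$, or $\Gamma_i=0$ if this value is zero. If $C\le\sqrt m$, then $p_j=\max_i\Gamma_i$ is an $O(m)$-guide by Observation 1.

Otherwise let $k=\lfloor cC/\log(m/C)\rfloor$ for a small constant $c$. For $0\le\ell\le\log k$, she also sends the set of items she values above $2^\ell\Gamma_i/k$. That set has at most $k/2^\ell$ elements, so the sets take $O(k\log(2m/k))$ bits. The whole message fits in $C$ bits when $c$ is small.

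The message gives an upper bound on each item value $v_{ij}$ that is at most $\max(2v_{ij},\Gamma_i/k)$. Let $p_j$ be the largest such bound over all bidders. Then $p$ covers an optimal packing and $\sum_jp_j\le4(m/k)\mathrm{OPT}$. So $p$ is an $O(m/k)$-guide. In both cases, apply Lemma 5. ∎

## 4 Adaptive Pricing Mechanisms

We now let prices depend on the bidders already served.

**Theorem 3.** *For XOS bidders, some $r$-round adaptive posted-price interpolation mechanism with $\mathrm{poly}(m)$-bit messages has ratio $O(\log\log\alpha)$. Every such mechanism with messages of at most $2^{\alpha^{1/9}}$ bits has ratio $\Omega(\log\log\alpha)$.*

As [BMW16] observe, the secretary algorithm handles additive bidders in this model. The seed must therefore be richer. It is constructed in Appendix B.

**Lemma 6.** *For all large $n$ there is a seed that is $(n/36,\,2^{64^n})$-hard for adaptive mechanisms.*

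The next lemma is a version of the price-learning bound of [RS26] for item-specific price ranges. We give a direct proof that combines the staged search of [AS19, AKS21] with weighted majority [LW94].

**Lemma 7.** *Given an $A$-guide, adaptive prices achieve ratio $O(\log\log A)$.*

*Proof.* Let $L=2\lceil\log(2A)\rceil$ and $H=5\lceil\log L\rceil$. Consider an experiment with $H$ stages. Each bidder is left out with probability $1/2$, and otherwise joins a uniformly random stage. Each stage sells a fresh copy of all items at fixed prices, with a fixed order and fixed tie-breaking.

Item $j$ has candidate prices $2^{-1}p_j,\dots,2^{-L}p_j$, each of initial weight one. In each stage we post a weighted median candidate. If $j$ sells, we halve the weights of the candidates at or below the posted price. Otherwise we halve those at or above it. The total weight shrinks by a factor of at least $4/3$ per stage. Hence every candidate is halved at least $H\log(4/3)-\log L\ge H/5$ times.

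Fix $p$ and a packing of weight $w^*$ as in Definition 4. Define $P_j$ and $P_j^{-i}$ as in Lemma 5, now summed over stages. For a pair $(j,w)$ in the claim of $i$, consider the candidate in $(w/4,w/2]$, and run the experiment without $i$.

If $P_j^{-i}\le w/4$, this candidate is never halved by a sale. Then in at least $H/5$ stages, $j$ goes unsold at a price of at most $w/2$. With probability at least $1/10$, bidder $i$ joins such a stage and finds $j$ available. Her expected utility is thus at least
$$\sum_{(j,w)}\frac w{20}\Pr\left[P_j^{-i}\le\frac w4\right]\ \ge\ \sum_{(j,w)}\left(\frac w{20}-\frac25\,\mathbb EP_j\right).$$
Adding the revenue, the stages have total expected welfare at least $w^*/20$.

The mechanism picks one stage uniformly at random and runs it for real. It simulates the earlier stages, after visiting their bidders at infinite prices. Its expected welfare is at least $w^*/(20H)$. ∎

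*Proof of Theorem 3.* Lemmas 3 and 7 give the upper bound. For the lower bound, apply Lemmas 2 and 6 with the largest $n$ satisfying $2^{64^n}\le\alpha^{1/30}$. ∎

Lemmas 1 and 6 give the equilibrium statement.

**Corollary 1.** *An adaptive posted-price interpolation mechanism with $C$ bits per bidder has price of anarchy and price of stability $\Omega(\log\log(m/C))$ on XOS bidders, at any solution concept that always exists. For $C\le m^{1-\epsilon}$, and in particular for $C=O(\log m)$, this is $\Omega(\log\log m)$.*

## References

- [AKS21] S. Assadi, T. Kesselheim, S. Singla. Improved truthful mechanisms for subadditive combinatorial auctions: breaking the logarithmic barrier. SODA 2021.
- [ANRW15] N. Alon, N. Nisan, R. Raz, O. Weinstein. Welfare maximization with limited interaction. FOCS 2015.
- [AS19] S. Assadi, S. Singla. Improved truthful mechanisms for combinatorial auctions with submodular bidders. FOCS 2019.
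- [Ass17] S. Assadi. Combinatorial auctions do need modest interaction. EC 2017.
- [BMW16] M. Braverman, J. Mao, S. M. Weinberg. Interpolating between truthful and non-truthful mechanisms for combinatorial auctions. SODA 2016.
- [CT06] T. Cover, J. Thomas. *Elements of Information Theory*, 2nd edition. Wiley, 2006.
- [DMSW15] N. Devanur, J. Morgenstern, V. Syrgkanis, S. M. Weinberg. Simple auctions with simple strategies. EC 2015.
- [DNO14] S. Dobzinski, N. Nisan, S. Oren. Economic efficiency requires interaction. STOC 2014.
- [DNS05] S. Dobzinski, N. Nisan, M. Schapira. Approximation algorithms for combinatorial auctions with complement-free bidders. STOC 2005.
- [FFGL13] M. Feldman, H. Fu, N. Gravin, B. Lucier. Simultaneous auctions are (almost) efficient. STOC 2013.
- [LW94] N. Littlestone, M. Warmuth. The weighted majority algorithm. *Information and Computation*, 1994.
- [RS26] A. Rubinstein, S. Singla. Improved combinatorial auctions with and without samples. arXiv:2610.17517, 2026.

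## A Omitted Proofs from Section 2

**Proof overview.** For Lemma 2, we hide many copies of $\mu^q$ among decoys. The protocol learns almost nothing about a hidden copy. Bidders who choose decoys compete for few items, and the other bidders are playing the seed. For Lemma 3, we show that in each round either the bidders' samples nearly fit together or their entropy drops substantially.

### A.1 Notation

Let $h$ be the largest power of two at most $\alpha^{1/8}$. Then $h\ge\max(3W^3,5r,\alpha^{1/9})$, so we may assume that messages have $C=2^h$ bits. Put $q=h^2$ and $B=h^4$. Let $\mathcal F$ be the set of $J=q^h$ polynomials over $\mathbb F_q$ of degree below $h$. Two distinct members of $\mathcal F$ agree at fewer than $h$ points.

A *site* is a copy of the seed's item set. Every site belongs to one of $q$ *slots*, indexed by $s\in\mathbb F_q$. A level-0 instance has one site per slot and a profile drawn from $\mu^q$. A level-$t$ instance is drawn as follows.

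1. There are $B$ *groups*, each with as many bidders as a level-$(t-1)$ instance.
2. Each slot has $B+q-1$ *regions*, each a copy of one slot of a level-$(t-1)$ instance. Uniformly at random, one region is made *private* to each group. The other $q-1$ regions are *shared*.
3. Each group $g$ draws a uniform $f^*_g\in\mathcal F$. For each slot $s$, it draws a map $\phi_{g,s}$ from $\mathbb F_q$ to regions. This map sends $f^*_g(s)$ to the group's private region, and is a uniform bijection from the other points to the shared regions.
4. Each bidder $a$ in $g$ has a level-$(t-1)$ input $X_a^f$ for every $f\in\mathcal F$. The inputs at $f^*_g$ jointly form a level-$(t-1)$ instance. Each remaining input is drawn independently from that bidder's marginal distribution.
5. The valuation described by $X^f_a$ is placed, in each slot $s$, on the region $\phi_{g,s}(f(s))$. Her valuation is the maximum of these valuations over $f$.

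Her *input* consists of $\phi_g=(\phi_{g,s})_s$ and $(X_a^f)_f$. At level 0 it is her valuation. Given any value of $f_g^*$, the maps $\phi_{g,s}$ are uniform injections and her inputs $X_a^f$ are i.i.d. and independent of those maps. So her input is independent of $f^*_g$.

We use a level-$r$ instance. It has at most $Wq(B+q)^r\le h^{8r}\le m$ items, and we add worthless items to reach $m$. It has $nB^r\le h^{5r}\le h^h$ bidders.

Following the polynomials $f_g^*$ down all levels gives $B^r$ level-0 instances, which we call *cores*. They have disjoint bidders and sites, so
$$\mathbb E[\mathrm{OPT}]\ge\rho qB^r.\tag{1}$$
Each valuation is a maximum of level-0 valuations, which we call *leaves*. One leaf of bidder $a$ is her core valuation $V_a$.

### A.2 Proof of Lemma 2

**Claim A.1.** *Fix a deterministic $r$-round protocol and a core. Up to total variation distance $1/(2W^2)$, the instance and transcript can be generated from the core profile $V\sim\mu^q$ and an independent variable $\Xi$, so that:*

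- *$\Xi$ determines the transcript, the core's sites and all valuations outside the core;*
- *$\Xi$ and $V_a$ determine the valuation of each core bidder $a$, whose core leaf is $V_a$.*

*Proof.* We remove one round and one level at a time. Consider a $t$-round protocol on a level-$t$ instance, with public and private coins. Let $g$ be the group containing the core.

Let $X$ be the level-$(t-1)$ instance at $f_g^*$, and let $X_a$ be the input of $a$ in it. Let $M=(M_a)_{a\in g}$ be the first messages of the group. Let $Z$ consist of the public coins, the assignment of regions, $\phi_g$, $f_g^*$, and all data and coins of the other groups. Then $X$ and $Z$ are independent.

Given $(X,Z)$, the remaining inputs and private coins of the members of $g$ are independent. The law of those of $a$ depends only on $(X_a,Z)$. Hence
$$I(X;M\mid Z)\le\sum_{a\in g}I(X_a;M_a\mid Z).$$
The pair $(X_a,M_a)$ depends on $Z$ only through the public coins, $\phi_g$ and $f_g^*$. Also, $f^*_g$ is uniform and independent of her input and coins. Therefore
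$$I(X_a;M_a\mid Z)=\frac1J\sum_{f}I(X_a^f;M_a\mid\phi_g,\text{public coins})\le\frac CJ,$$
where the inequality uses the independence of the $X^f_a$. By Pinsker's inequality, $X$ is independent of $(Z,M)$ up to total variation distance $\sqrt{h^hC/J}=(2/h)^{h/2}$.

Now draw $(Z,M)$ from its marginal, using public coins. Each $a\in g$ privately samples her remaining input and coins conditioned on $(X_a,Z,M_a)$. If this condition has probability zero, she takes any input consistent with $X_a$ and $Z$. This is the correct conditional law given $(X,Z,M)$, so it adds no error. The other groups can be simulated publicly. We obtain a $(t-1)$-round protocol on $X$ that simulates the original one.

After $r$ steps no communication remains. Let $\Xi$ be all the coins. The total error is at most $r(2/h)^{h/2}\le1/(2W^2)$. ∎

Let $T_a$ be the bundle that $a$ receives. Call her *faithful* if her value for $T_a$ equals $V_a(T_a)$.

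**Unfaithful bidders.** The value of such a bidder is attained by another leaf. Consider the highest level at which that leaf uses some $f\ne f^*_g$. In all but at most $h$ slots, the leaf lies in a shared region, which contains no core site. So her value is at most $hW^2$, plus $W$ for each non-core item she receives.

There are $q((B+q-1)^r-B^r)\le2qB^r/h$ non-core sites. The unfaithful bidders therefore contribute at most
$$\frac{2qB^r}{h}W^2+nB^rhW^2\le qB^r.$$

**Faithful bidders.** Suppose a faithful bidder receives a demand set $T_a$. Then the part of $T_a$ on her core's sites is a demand set for $V_a$. This holds because her valuation is at least $V_a$ everywhere, with equality at $T_a$.

Fix a core, generate the instance as in Claim A.1, and condition on $\Xi$.

- In the non-adaptive case, the order and prices are now fixed. Regard unfaithful core bidders as skipped, and all purchases except those of faithful core bidders as removals. This gives a loose run on $\mu^q$.
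- In the adaptive case, everything before a core bidder's visit is determined by the core valuations of earlier core bidders. Let unfaithful bidders receive nothing, and price all items that are gone at $\infty$. This gives an adaptive mechanism on $\mu^q$.

In either case, hardness applies. The faithful bidders of this core have total value above $q$ with probability at most $We^{-q/W}+1/(2W^2)\le W^{-2}$. Their total never exceeds $qW^2$, so its expectation is at most $2q$.

The expected welfare is thus at most $3qB^r$. Comparing with (1) proves the lemma. ∎

### A.3 Proof of Lemma 3

In the first round, each bidder announces $v_i([m])$. We may assume that some value is positive. Let $\Gamma\le\mathrm{OPT}$ be the largest power of two at most $\max_iv_i([m])$. If $r\le2$, then $p_j=2\Gamma$ is an $O(m)$-guide, which suffices. Assume now that $r\ge3$.

Let $\mathcal W$ be the set of powers of two in $[\Gamma/(8m),\Gamma]$, and let $\lambda=|\mathcal W|=O(\log m)$. We use only pairs with weights in $\mathcal W$. Put
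$$\Delta=\frac{\ln(m\lambda)}{r-2},\qquad\beta=e^{4\Delta+2},\qquad k=\lceil\beta\lambda\ln(4rm\lambda)\rceil.$$

**The protocol.** Start with $p=0$, and run $r-1$ sampling rounds. In each round, bidder $i$ does the following for every $V\in\mathcal W$.

She considers all random claims $F$ that consist of uncovered pairs and have expected weight exactly $V$. Each one induces a probability distribution on pairs,
$$\pi(j,w)=w\Pr[(j,w)\in F]/V.$$
These distributions form a compact convex set, which shrinks as $p$ grows. If the set is nonempty, she chooses a random claim whose $\pi$ has maximum entropy, and broadcasts $k$ independent samples of it.

After the round, each $p_j$ is raised just enough to cover all broadcast pairs. The messages have polynomial length.

**Total price.** Fix a round, a value $V$ and a sample index. This selects at most one claim per bidder. Giving each item to its highest claimant shows that the largest weights on the items sum to at most $\mathrm{OPT}$. Hence $\sum_jp_j\le r\lambda k\cdot\mathrm{OPT}$, and $r\lambda k=\alpha^{O(1)}$.

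By Observation 1, it remains to find a covered packing of expected weight at least $\mathrm{OPT}/400$.

**A benchmark.** Take an optimal packing, round its weights down to powers of two, and delete those below $\Gamma/(4m)$. The resulting claims $O_i$ weigh at least $\mathrm{OPT}/4$ in total. From now on, consider only bidders with $O_i\neq\emptyset$. Let $V_i\in\mathcal W$ be the largest power of two at most half the weight of $O_i$. Then $V^*=\sum_iV_i\ge\mathrm{OPT}/16$.

Let $N_t$ be the set of bidders who sample for the value $V_i$ in sampling round $t$. Write $F_i^t$ and $\pi_i^t$ for their choices. The sets $N_t$ decrease with $t$. The *load* of a pair $e$ in round $t$ is $\sum_{i\in N_t}\Pr[e\in F_i^t]$. Call round $t$ *favorable* if one of the following holds:

- (a) $\sum_{i\notin N_t}V_i\ge V^*/2$;
- (b) over the pairs of load at most $1/\lambda$, the sum of weight times load is at least $V^*/4$.

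Whether a round is favorable is determined before its samples are drawn.

In case (a), each $i\notin N_t$ has less than $V_i$ uncovered weight in $O_i$. Otherwise she could mix that part with the empty claim. So she has at least $V_i$ covered weight, and we get a covered packing of weight at least $V^*/2$.

In case (b), restrict the first sample of each $i\in N_t$ to the pairs of load at most $1/\lambda$. Keep each sample with probability $1/2$, and delete the items claimed more than once. These pairs put total load at most one on each item, so a sampled pair survives with probability at least $1/4$. We get a covered packing of expected weight at least $V^*/16$.

**A favorable round exists.** With probability at least $1-rm\lambda e^{-k/(\beta\lambda)}\ge3/4$, in every round every pair of load at least $1/(\beta\lambda)$ is broadcast. Assume this, and assume that (a) never holds.

We use the Pythagorean inequality [CT06, Theorem 11.6.1]: if $\pi$ maximizes entropy over a compact convex set containing $\pi'$, then $\mathrm{KL}(\pi'\|\pi)\le H(\pi)-H(\pi')$. Here we measure entropy in nats. The potential $\sum_{i\in N_t}V_iH(\pi_i^t)$ lies in $[0,V^*\ln(m\lambda)]$. Hence for some $t\le r-2$,
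$$\sum_{i\in N_{t+1}}V_i\,\mathrm{KL}(\pi_i^{t+1}\|\pi_i^t)\le V^*\Delta.$$

Let $z=\sum_{i\in N_{t+1}}V_i\pi_i^t$ and $z'=\sum_{i\in N_{t+1}}V_i\pi_i^{t+1}$. Both have the same total mass $Z\ge V^*/2$. The log-sum inequality gives
$$\sum_ez'(e)\ln\frac{z'(e)}{z(e)}\le2Z\Delta.$$
Each term is at least $-z(e)$. So the pairs with $z'(e)>\beta z(e)$ carry $z'$-mass at most $Z(2\Delta+1)/\ln\beta=Z/2$.

Every other pair with $z'(e)>0$ was still uncovered after round $t$. Its load was therefore below $1/(\beta\lambda)$ in round $t$, and so it is at most $1/\lambda$ in round $t+1$. Thus (b) holds in round $t+1$.

Conditioning on the history up to the first favorable round, the heaviest covered packing has expected weight at least $\frac34\cdot V^*/16\ge\mathrm{OPT}/400$. ∎

## B Omitted Proofs from Section 4

**Proof overview.** Each item is a prize for one bidder and carries a signal for every set of bidders. Larger sets have better signals about its worth. After visiting the set $S$, the seller knows only the signals of subsets of $S$. If prices react to the signal of $u$, then the next bidder $a$ is steered toward items singled out by the better signal of $u\cup\{a\}$. So whenever she can afford her own prizes, she also buys a comparable share of the prizes of later bidders.

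### B.1 Notation

Throughout, $n$ is large. Put
$$\Lambda_0=n4^n,\qquad\Lambda_k=2\cdot4^{n-k}\ \ (1\le k\le n),\qquad L=2^n\Lambda_0,$$
$$d=64^n,\qquad Q=2^{3^n},\qquad G=2^{4^n},\qquad M=G^{L+1},\qquad\delta=4^{-n}.$$

**Labels.** A *label* $x$ assigns a number $x_u\in\{0,\dots,L\}$ to each nonempty $u\subseteq[n]$. Its *height* $|x|$ is its largest entry.

An *outcome* $\omega$ consists of the following independent variables:

- a *tier* $I$, uniform on $[2^n]$;
- $Z_1,\dots,Z_n$, each distributed as $\min(n,Z)$, where $\Pr[Z=z]=2^{-z}$ for $z\ge1$;
- a fair bit $\varepsilon_u$ for each $u$.

It defines
$$D_0=(I-1)\Lambda_0,\qquad D_k=D_{k-1}+\Lambda_kZ_k,\qquad X_u=\varepsilon_uD_{|u|}.$$
Note that $D_k\ge D_{k-1}+2$ and $D_n+1\le I\Lambda_0\le L$.

**Roles.** For each $\omega$, every bidder owns $M\Pr[\omega]G^{-D_n}$ *prize* roles, with label $X$ and worth $G^{D_n}$. This number is an integer because $G\Pr[\omega]$ is. Her prizes are worth $M$ in total. For each label $x$, she also owns $MG^{-|x|}$ *spare* roles with that label.

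There are $2^{O(n2^n)}$ labels, so
$$\text{at most }QMG^{-\ell}\text{ roles have height at least }\ell.\tag{2}$$
In particular there are at most $QM\le2^d$ roles. Take equally many items, named by distinct $d$-bit strings. The seed's only randomness is a uniform bijection $\nu$ from roles to items. Each item inherits the owner, label and worth of its role.

**Gadgets.** Bidder $a$ has a *gadget* for each tuple $(u,x,x',w,e,\ell)$ such that:

- $u\subseteq[n]\setminus\{a\}$ is nonempty;
- the labels $x\ne x'$ differ only at $u$;
- $0\le w\le e<\ell\le L$ are integers, and $|x|,|x'|\le e$.

There are at most $Q$ gadgets in all. For a given gadget put $\tau=G^{w+\ell-e-1}$ and $R=QG^{\ell-e-1}$.

Its *targets* are the items not owned by $a$ whose label equals $\ell$ at $u\cup\{a\}$. Their number does not depend on $\nu$. The gadget has one *pointer* per target, and the $i$th pointer is assigned the $i$th target in lexicographic order.

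A pointer has $d$ *digits*. Each digit has a *first side*, made of $R$ spare roles of $a$ with label $x$, and a *second side*, made of $R$ spare roles of $a$ with label $x'$. All sides are fixed in advance and are disjoint. This is possible: by (2), a gadget needs at most $Q^3MG^{-e-1}$ roles of each of its two labels, and $Q^4\le G$.

Suppose a pointer's target has name $z^*$. For digit $c$, let $A_c^{z^*_c}$ be the items of its first side, and let $A_c^{1-z_c^*}$ be those of its second side. The pointer's value for a bundle $T$ is
$$\max_{z\in\{0,1\}^d}\Big(\tau\cdot\mathbf 1[z\text{ names an item of }T\text{ not owned by }a]+G^w\sum_{c=1}^d|T\cap A_c^{z_c}|\Big).$$

**Valuations.** The valuation $v_a(T)$ is the sum of three XOS terms:

1. the worth $y_a(T)$ of her own prizes in $T$;
2. $G^{x_{\{a\}}-1}$ for each item of $T$ that she does not own and whose label $x$ has $x_{\{a\}}>0$;
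3. the values of all her pointers.

By (2), the second term is at most $Q^2M/G$. A pointer has value at most $2Q^2\tau$, so a gadget has value at most $2Q^3M/G$. Therefore
$$y_a(T)\le v_a(T)\le y_a(T)+2^{-n}M,\qquad\mathrm{OPT}\ge nM.\tag{3}$$

### B.2 Proof of Lemma 6

Fix $S\subsetneq[n]$. Among the roles owned outside $S$, put two in the same *class* if their labels agree at all $u\subseteq S$.

**Claim B.1.** *There is a random variable, the* view*, that determines the valuations of $S$ and the set of items in each class. Given the view, $\nu$ maps each class uniformly onto its set of items.*

*Proof.* Call a gadget *locked* if its bidder is in $S$ and its set $u$ is not contained in $S$. Fix a matching between the two sides of each digit. Obtain $\tilde\nu$ from $\nu$ by exchanging the items on the two sides of every locked digit whose target bit is 1. Then in a locked digit, $A^0_c$ and $A^1_c$ are the $\tilde\nu$-images of the first and second sides.

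We can recover $\nu$ from $\tilde\nu$ by treating the locked gadgets in decreasing order of $\ell$. A target of a gadget has height at least $\ell$. So its role can lie in a side only for a gadget with parameters $\ell'>e'\ge\ell$, whose exchanges have already been undone. The targets are then known, and we undo this gadget's exchanges. Thus $\nu\mapsto\tilde\nu$ is a bijection, and $\tilde\nu$ is uniform.

Let the view consist of $\tilde\nu$ on the roles owned by $S$, together with the image of each class. Since $\nu=\tilde\nu$ on the classes, the uniformity statement follows.

The exchanges preserve owners, prizes and all label entries at subsets of $S$. So for a bidder in $S$, the view determines which items she owns and her first two terms. It also determines the targets, and hence the pointers, of her unlocked gadgets. Her locked pointers are read directly from $\tilde\nu$. ∎

**Claim B.2.** *Fix an integer $0\le\kappa<n$, and condition on $I,Z_1,\dots,Z_\kappa$. For every nondecreasing $\varphi:\mathbb Z\to[0,1]$,*
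$$\mathbb E\,\varphi(D_n+1)\le8\left(\mathbb E\,\varphi(D_{\kappa+1}-1)+2^{-n}\right).$$

*Proof.* Write $Z_{\kappa+1}=\min(n,Z)$ and $\psi(z)=\varphi(D_\kappa+\Lambda_{\kappa+1}z-1)$. Let
$$Y=\Big\lceil\Big(2+\sum_{k>\kappa+1}\Lambda_kZ_k\Big)\Big/\Lambda_{\kappa+1}\Big\rceil.$$
Then $\varphi(D_n+1)\le\psi(Z+Y)$, and $Y$ is independent of $Z$. The geometric law gives $\mathbb E\psi(Z+y)\le2^y\,\mathbb E\psi(Z)$ for integers $y\ge0$.

Next, $Y\le2+\sum_{i\ge1}4^{-i}Z_{\kappa+1+i}$ and $\mathbb E2^{Z/2}=1+\sqrt2$. By Jensen's inequality, $\mathbb E2^Y\le4(1+\sqrt2)^{2/3}<8$. Finally, $Z\ne Z_{\kappa+1}$ with probability $2^{-n}$. ∎

**Claim B.3.** *Let $a,b\notin S$ be distinct. Condition on the view and fix prices $p$. With $T$ ranging over the demand sets of $a$,*
$$\mathbb E\Big[\max_T\big(v_a(T)-32y_b(T)\big)\Big]\le M/n.$$

*Proof.* Let $\sigma(x,w)$ be the average of $(1-p_j/G^w)^+$ over the items in the class of label $x$. It is nondecreasing in $w$ and depends only on the entries of $x$ at subsets of $S$.

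Call a nonempty $u\subseteq S$ *$(w,e)$-visible* if there are labels $x,x'$ of height at most $e$, differing only at $u$, with $\sigma(x,w)-\sigma(x',w)\ge\delta$.

*Step 1: pointers find their targets.* By Claim B.1, each side belonging to $a$ is a uniform sample of at least $Q$ items from its class. Let $\mathcal E$ be the event that on every such side, the average of $(1-p_j/G^w)^+$ is within $\delta/4$ of its mean. Here $w$ is the parameter of that side's gadget. Hoeffding's inequality for sampling without replacement gives
$$\Pr[\text{not }\mathcal E]\le2^{d+1}e^{-Q\delta^2/8}\le2^{-n}.$$

Assume $\mathcal E$, and take a gadget of $a$ with $\sigma(x,w)-\sigma(x',w)\ge\delta$. Define the surplus of a side as $\sum_j(G^w-p_j)^+$ over its items. In each digit, the first side's surplus exceeds the second's by at least $\delta RG^w/2\ge\tau$.

We claim that every target $j$ with $p_j<\tau$ is in every demand set $T$. Suppose $j\notin T$, and let $z$ attain the maximum in the pointer assigned to $j$. Remove that pointer's side items from $T$. Then add $j$ and the items priced below $G^w$ on its first sides. Side items appear in no other term of $v_a$, so no other term decreases.

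If $z$ names $j$, utility rises by at least $\tau-p_j>0$. Otherwise $z$ has a wrong digit. Correcting it gains at least $\tau$, which pays for giving up the item named by $z$. So utility again rises by at least $\tau-p_j$, a contradiction.

*Step 2: quiet thresholds.* For $1\le i\le2^n+1$, let $\kappa_i$ be the largest size of a set that is $(e,e)$-visible for some integer $0\le e\le(i-1)\Lambda_0$. Put $\kappa_i=0$ if there is none. This sequence is nondecreasing and at most $|S|$. Call tier $i$ *steady* if $\kappa_{i+1}=\kappa_i$. At most $n$ tiers are not steady.

Fix an outcome in a steady tier, and put $\kappa=\kappa_I$. Let $\bar X$ be $X$ with its entries at sets larger than $\kappa$ replaced by zero. Call an integer $0\le w\le I\Lambda_0$ *quiet* if no set of size $k>\kappa$ is $(w,\max(w,D_k))$-visible.

If a set of size $k>\kappa$ is visible in this sense, steadiness forces $w<D_k$. So $D_n$ and $D_n+1$ are quiet. Moreover,
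$$|\sigma(X,w)-\sigma(\bar X,w)|\le2^n\delta=2^{-n}\qquad\text{for quiet }w.\tag{4}$$
To see this, zero the entries one at a time, largest sets first. Zeroing an entry at a set of size $k$ involves two labels of height at most $D_k$, so it changes $\sigma$ by less than $\delta$.

Define
$$s=\mathbb E_\omega\big[\mathbf 1[I\text{ steady}]\,\sigma(\bar X,D_{\kappa+1}-1)\big].$$

*Step 3: her own prizes.* A prize of $a$ can be in a demand set only if its price is at most $G^{D_n}$. By Claim B.1, this has probability at most $2\sigma(X,D_n+1)$. Weighting prizes by their worth gives the distribution of $\omega$. Apply (4), and then Claim B.2 conditionally on the bits $\varepsilon_u$. This yields
$$\mathbb E\big[\max_Ty_a(T)\big]\le M\big(16s+(n+18)2^{-n}\big).\tag{5}$$

*Step 4: the prizes of $b$.* For an outcome in a steady tier, let $w^*$ be the smallest quiet integer that is at least $D_{\kappa+1}-1$. We find a set $u^*\ni a$, depending only on $I$ and the $Z_k$, with the following property. On $\mathcal E$, if $\varepsilon_{u^*}=1$, then a prize of $b$ with this outcome is in every demand set whenever its price is below $G^{w^*}$. There are three cases.

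- Suppose $w^*=D_{\kappa+1}-1$ and $\kappa=0$. Take $u^*=\{a\}$ and use the second term of $v_a$.
- Suppose $w^*=D_{\kappa+1}-1$ and $\kappa>0$. Some $u$ of size $\kappa$ is $(e,e)$-visible with $e\le D_0$, witnessed by labels $x,x'$. Take $u^*=u\cup\{a\}$ and the gadget $(u,x,x',e,e,D_{\kappa+1})$. It has $\tau=G^{w^*}$.
- Otherwise $w^*-1$ is not quiet. Then some $u$ of size $k>\kappa$ is $(w^*-1,D_k)$-visible, witnessed by labels $x,x'$, and $w^*-1<D_k$. Take $u^*=u\cup\{a\}$ and the gadget $(u,x,x',w^*-1,D_k,D_{k+1})$. It has $\tau\ge G^{w^*}$.

In the last two cases, $\varepsilon_{u^*}=1$ makes the prize a target of the gadget, and Step 1 applies.

Let $U\le M$ be the total worth of the prizes of $b$ that lie in a steady tier, have $\varepsilon_{u^*}=1$, and are priced below $G^{w^*}$. On $\mathcal E$, every demand set has $y_b(T)\ge U$. By Claim B.1 and (4), such a price occurs with probability at least
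$$\sigma(X,w^*)\ge\sigma(\bar X,D_{\kappa+1}-1)-2^{-n}.$$
The right side does not depend on $\varepsilon_{u^*}$, since $u^*\not\subseteq S$. Hence $\mathbb EU\ge M(s-2^{-n})/2$.

Combining this with (3), (5) and $\Pr[\text{not }\mathcal E]\le2^{-n}$, the expectation in the claim is at most $(n+67)2^{-n}M\le M/n$. ∎

*Proof of Lemma 6.* Fix a deterministic adaptive mechanism on $K$ copies, and let $v_a$ and $y_b$ now denote sums over the copies. By adding visits at infinite prices, we may assume that the mechanism visits everyone.

Fix $S$ and distinct $a,b\notin S$. The valuations of $S$ determine whether the mechanism visits exactly $S$ and then $a$. If it does, they also determine her prices. If it does not, take all prices to be infinite.

Condition on the views of all copies. The copies remain independent, and a demand set is a union of demand sets, one per copy. In each copy, the maximum in Claim B.3 lies in $[-32M,2M]$. By Hoeffding's inequality, except with probability $\exp(-K/(578n^2))$, every demand set $T$ satisfies
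$$v_a(T)\le32y_b(T)+2KM/n.\tag{6}$$
The empty bundle satisfies (6) as well. Take a union bound over the at most $n^22^n$ triples $(S,a,b)$. With $W=2^d$, the total failure probability is at most $We^{-K/W}$.

When no failure occurs, let $b$ be the last bidder visited, and sum (6) over the others. Their bundles are disjoint, so the terms $y_b$ total at most $KM$. Bidder $b$ herself contributes at most $2KM$. The welfare is therefore at most $36KM$.

Dividing all values by $36M$ and using (3) gives an $(n/36,\,2^{64^n})$-hard seed. ∎
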